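# The exact condition number of high-dimensional probit regression and its phase transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** For probit regression with Gaussian design and $d/n\to r\in[0,1)$, we determine the limits of the global smoothness and strong convexity constants of the negative log-likelihood. There is a sharp threshold $r_c$, given by a variational formula. Below it the condition number converges to a finite limit. Above it the likelihood is not strongly log-concave. The threshold lies between $h/4$ and $h$, where $h$ is the Bayes risk. The proof uses a Parisi formula for perceptrons with several orthonormal weight vectors, which we also prove.

## 1. Setting and previous results

Let $(x_i,y_i)_{i\le n}$ be i.i.d., with $x_i\sim N(0,I_d)$, $y_i\in\{\pm1\}$ and $P(y_i=1\mid x_i)=\Phi(\beta_0+\beta\cdot x_i)$. The numbers $\beta_0$ and $\gamma_0=|\beta|$ are fixed. Put $z_i=y_i(1,x_i)$. The negative log-likelihood has Hessian
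$$H(\theta)=\sum_{i\le n}\psi(z_i\cdot\theta)z_iz_i^\top,\qquad \psi=-(\log\Phi)''.$$
The function $\psi$ decreases from $1$ to $0$, and $\psi(0)=2/\pi$. Define
$$L=\sup_\theta\lambda_{\max}H(\theta),\qquad m=\inf_\theta\lambda_{\min}H(\theta),\qquad h=E\,\Phi(-|\beta_0+\beta\cdot x_1|).$$
Throughout, $n,d\to\infty$ with $d/n\to r\in[0,1)$, and "w.h.p." means with probability tending to one. The *null case* is $\beta_0=\gamma_0=0$.

The best previous results known to me are those of Chak, Rico and Zanella [1].

* $L/m$ is finite w.h.p. if $r+\sqrt{2r\log(e/r)}<h$. This range ends near $0.024$ in the null case, and at order $h^2/\log(1/h)$ for small $h$.
* $L/m$ is bounded w.h.p. if $r$ is small enough. The proof requires $\sqrt{2r\log(e/r)}\le h/2$, so $r<0.005$ in the null case.
* For $r=0$ there is an explicit asymptotic upper bound on $L/m$, equal to $\pi$ in the null case.

Conversely, $m=0$ w.h.p. above the threshold $r_{\rm MLE}$ at which the data become linearly separable [2, 3].

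Our main tool comes from the perceptron problem of Gardner and Derrida [4]. Its free energy for one spherical weight vector was recently determined by OpenAI [5] and by Aronow and Lopatto [6], and for random activation functions by Fu and Sohn [7]; see the account by Chen and Mourrat [8]. The quantities $L$ and $m$ involve two weight vectors, namely $\theta$ and an eigenvector. For several weight vectors, Montanari and Zhou [9] conjectured that the optimum converges and predicted its value. I know of no earlier proof of this convergence.

## 2. Results

By rotation, assume that $\beta$ points along the first axis. Then $z_i=(\xi_i,g_i)$, where $\xi_i=y_i(1,x_{i1})\in\mathbb R^2$, the vector $g_i\sim N(0,I_N)$ is independent of $\xi_i$, and $N=d-1$. Let $\xi$ be a copy of $\xi_1$, and let $X\sim N(0,I_k)$ be independent of it. Write $t_-=\max(-t,0)$.

A *path* is a nondecreasing map $q$ from $[0,1)$ to symmetric $k\times k$ matrices with $0\preceq q\preceq I$. A *step path* equals $q_l$ on $[\zeta_l,\zeta_{l+1})$, where $0=\zeta_0<\dots<\zeta_{K+1}=1$. Set
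$$q_{-1}=0,\quad q_{K+1}=I,\quad \Delta_l=q_l-q_{l-1},\quad D_l=\sum_{j=l+1}^{K+1}\zeta_j\Delta_j .$$
For $U:\mathbb R^2\times\mathbb R^k\to\mathbb R$, put $f_{K+1}=U(\xi,\cdot)$ and
$$f_{l-1}(x)=\zeta_l^{-1}\log E_X\, e^{\zeta_l f_l(x+\Delta_l^{1/2}X)},\qquad V_U(q)=E_{\xi,X}f_0(\Delta_0^{1/2}X).\tag{1}$$
Let $\mathcal Q$ be the set of step paths with $q_K\prec I$. On $\mathcal Q$ define the Crisanti–Sommers entropy
$$S(q)=\frac12\Big[\operatorname{tr}(q_0D_0^{-1})+\sum_{l=1}^K\frac1{\zeta_l}\log\frac{\det D_{l-1}}{\det D_l}+\log\det D_K\Big],$$
and set
$$\mathcal P_r(U)=\sup_{b>0}\frac1b\inf_{q\in\mathcal Q}\{V_{bU}(q)+rS(q)\}.$$

Write $U_{\theta,v}(w)=\psi(\theta\cdot w)(v\cdot w)^2$ and $U^M_{\theta,v}=U_{\theta,v}\wedge M$. With $k=2$, $\theta,v\in\mathbb R^4$ and $|v|=1$, define the monotone limits
$$L_*(r)=\lim_{M\to\infty}\sup_{\theta,v}\mathcal P_r(U^M_{\theta,v}),\qquad m_*(r)=\lim_{M\to\infty}\inf_{\theta,v}\big[-\mathcal P_r(-U^M_{\theta,v})\big].$$
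With $k=1$ and $\chi_a(\xi,x)=\mathbf 1\{a\cdot\xi+x\le0\}$, define
$$r_c=\inf_{a\in\mathbb R^2,\ b>0}\ \sup_{q\in\mathcal Q}\frac{-V_{-b\chi_a}(q)}{b+S(q)},\qquad r_{\rm RS}=\inf_{a\in\mathbb R^2}\sup_{t>0}\frac{E[t\wedge(a\cdot\xi+X)_-^2]}{1+t}.$$

**Theorem 1.** Fix any $\beta_0,\gamma_0$. Below, $C$ is an absolute constant, $c>0$ does not depend on $n$, and $n$ is large.

**(a) Exact limits.** For every $r\in[0,1)$, $L/n\to L_*(r)$ and $m/n\to m_*(r)$ in probability.

**(b) Sharp transition.**

* If $r<r_c$, then $L/m\to\kappa(r):=L_*(r)/m_*(r)$ in probability, and
$$\frac{8r\,r_c^2}{\pi(r_c-r)^2}\le\kappa(r)\le e^{C/(r_c-r)}.$$
The upper bound holds for $L/m$ itself with probability at least $1-e^{-cn}$.
* If $r=r_c$, then $L/m\to\infty$ in probability.
* If $r>r_c$, then $m=0$ with probability at least $1-e^{-cn}$.

**(c) Location.** $h/4\le r_{\rm RS}\le r_c\le h$.

**(d) The case $r=0$.** With $w=(\xi,X)\in\mathbb R^4$,
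$$\kappa(0)=\frac{\sup_{\theta\in\mathbb R^4}\lambda_{\max}E[\psi(\theta\cdot w)ww^\top]}{\inf_{\theta\in\mathbb R^4}\lambda_{\min}E[\psi(\theta\cdot w)ww^\top]}.$$
In the null case this equals $\sup_t(\psi(t)+\psi(-t))/\inf_t(\psi(t)+\psi(-t))$.

Thus each sufficient condition and upper bound quoted from [1] is replaced by the exact answer. In the null case, numerical evaluation gives $r_{\rm RS}\approx0.13$ and $\kappa(0)\approx1.35$. I do not evaluate $r_c$ numerically or determine the exact rate at which $\kappa$ diverges.

Let $d\sigma$ be the uniform probability on $\mathbb V_N=\{\sigma\in\mathbb R^{N\times k}:\sigma^\top\sigma=I\}$, and put $\mathcal H_U(\sigma)=\sum_{i\le n}U(\xi_i,\sigma^\top g_i)$.

**Theorem 2.** Fix $k\ge1$ and a bounded Borel function $U$.

1. If $r>0$, then $n^{-1}E\log\int e^{\mathcal H_U}d\sigma\to\inf_{q\in\mathcal Q}\{V_U(q)+rS(q)\}$.
2. If $r\ge0$ and $U$ is continuous, then $n^{-1}\max_\sigma\mathcal H_U\to\mathcal P_r(U)$ in probability. Moreover $\mathcal P_0(U)=EU(\xi,X)$.

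I claim no novelty for $k=1$. The proof follows the scheme of the scalar theory [5, 8]: Mourrat's contact-point method [10] for one bound, and the Aizenman–Sims–Starr cavity method [11] for the other.

Section 3 proves Theorem 2. It does not apply directly to $L$ and $m$, because $\theta$ is unbounded and eigenvectors may localize on a few observations. Section 4 removes both obstacles. Section 5 proves the transition.

## 3. Proof of Theorem 2

### 3.1 Two quoted facts

**Ruelle cascades** [12, Chapters 2 and 4]. Let $(\nu_\alpha)_{\alpha\in\mathbb N^K}$ be the cascade weights with parameters $\zeta_1,\dots,\zeta_K$. Write $\alpha\wedge\alpha'$ for the length of the common prefix. Attach independent centered Gaussian vectors to the vertices of the tree, with laws depending only on depth. Let $Y(\alpha)$ be their sum from the root to $\alpha$.

Suppose $f_K(Y(\alpha))$ and its exponential are integrable, and define $f_0$ by the recursion (1) with these Gaussian increments. Then:

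* Given the root vector $Y_0$, the variable $\log\sum_\alpha\nu_\alpha e^{f_K(Y(\alpha))}$ has mean $f_0(Y_0)$. Its mean absolute deviation is bounded in terms of $\zeta$ alone.
* Two leaves sampled with weights proportional to $\nu_\alpha e^{f_K(Y(\alpha))}$ satisfy $P(\alpha\wedge\alpha'\ge l)=1-\zeta_l$, after averaging over all randomness.

**Ultrametricity and synchronization** (Panchenko [12, Chapter 2], [13]). Let $C_1,C_2,\dots$ enumerate the finite products of the functions
$$R\mapsto\sum_{a,b\le k}\lambda_a\lambda_b(R_{ab})^p,\qquad p\in\mathbb N,\ \lambda\in\mathbb Q^k,\ |\lambda|\le1 .$$
Each $C_j(\sigma^\top\sigma')$ is the covariance of a Gaussian polynomial $H_j$ on $\mathbb V_N$ with constant variance at most $1$. We take the $H_j$ independent.

Consider random probability measures $\langle\cdot\rangle$ on $\mathbb V_N$, with independent samples $\sigma^i$ and overlaps $R^{ii'}=(\sigma^i)^\top\sigma^{i'}$. Suppose they satisfy the Ghirlanda–Guerra identities: for all $j$, all $\ell\ge2$ and all continuous functions $f$ of $(R^{ii'})_{i,i'\le\ell}$,
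$$\ell\,E\langle fC_j(R^{1,\ell+1})\rangle-E\langle f\rangle E\langle C_j(R^{12})\rangle-\sum_{i=2}^\ell E\langle fC_j(R^{1i})\rangle\to0.\tag{2}$$
Then, along a subsequence, $(R^{ii'})_{i\ne i'}$ converges in law to $(\rho(\tau_{ii'}))_{i\neq i'}$ for some path $\rho$. Here $(\tau_{ii'})$ is the overlap array of the continuous Ruelle cascade with $\tau_{12}$ uniform on $[0,1]$.

### 3.2 Properties of $V$ and $S$

Call $\mathcal A(U)=E\log\langle e^{U(\xi,x)}\rangle$ a *cavity functional* if $\langle\cdot\rangle$ is a random probability measure on $\mathbb R^k$, independent of $\xi$, with mean measure $N(0,I_k)$. By the cascade representation, $U\mapsto V_U(q)$ is one. Another is
$$\mathcal A_N(U)=E\log\langle e^{U(\xi,\sigma^\top g)}\rangle,$$
for a random measure on $\mathbb V_N$ and an independent observation $(\xi,g)$. Every cavity functional satisfies
$$|\mathcal A(U)-\mathcal A(U')|\le e^{2M}E|U-U'|(\xi,X)\quad\text{if }|U|,|U'|\le M,\tag{3}$$
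$$0\le\mathcal A(W\vee(-M))-\mathcal A(W)\le E(W(\xi,X)+M)_-\quad\text{if }\sup W<\infty.\tag{4}$$
Inequality (3) follows from the mean value theorem. For (4), apply Jensen's inequality under the measure tilted by $e^{W\vee(-M)}$, whose density is at most $1$ on $\{W\le-M\}$.

Applying (3) to one observation at a time, it suffices to prove Theorem 2(1) for smooth compactly supported $U$. We assume this through §3.5.

**Lemma 3.** $V_U$ is Lipschitz for the $L^1$ distance, and so extends to all paths. If $\int_t^1q\preceq\int_t^1q'$ for every $t$, then $V_U(q')\le V_U(q)$.

*Proof.* Given $\xi$, let $x_0\sim N(0,\Delta_0)$. Let $x_l-x_{l-1}$ have conditional density $e^{\zeta_l(f_l(x_l)-f_{l-1}(x_{l-1}))}$ with respect to $N(0,\Delta_l)$. Put
$$P_l=E[\nabla f_l(x_l)\nabla f_l(x_l)^\top],\qquad B_l=E\nabla^2f_l(x_l).$$
Differentiating (1) shows that $\nabla f_l(x_l)$ is a martingale bounded by $\|\nabla U\|_\infty$. Hence $0=:P_{-1}\preceq P_0\preceq\dots\preceq P_K$. A second differentiation and the heat equation give
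$$B_{l-1}+\zeta_lP_{l-1}=B_l+\zeta_lP_l,\qquad \partial V_U/\partial\Delta_l=\tfrac12(B_l+\zeta_lP_l).$$
Therefore $\partial V_U/\partial q_l=-\frac12(\zeta_{l+1}-\zeta_l)P_l$, which proves the Lipschitz bound.

For step paths on a common partition, the derivative along the segment from $q$ to $q'$ is
$$-\frac12\sum_{l=0}^K\operatorname{tr}\Big[(P_l-P_{l-1})\int_{\zeta_l}^1(q'-q)\Big]\le0 .$$
For general paths, average over the cells of finer and finer partitions. ∎

We use the following Gaussian integral, valid when $B\succ0$ and $B\mp\zeta\Delta\succ0$:
$$\frac1\zeta\log Ee^{\pm\frac\zeta2|B^{-1/2}(x+\Delta^{1/2}X)|^2}=\pm\frac12x^\top(B\mp\zeta\Delta)^{-1}x+\frac1{2\zeta}\log\frac{\det B}{\det(B\mp\zeta\Delta)}.\tag{5}$$
For $\varepsilon\in(0,1)$ let $W_\varepsilon(x)=-\frac{1-\varepsilon}{2\varepsilon}|x|^2-\frac k2\log\varepsilon$. Then $e^{W_\varepsilon}$ is the density of $N(0,\varepsilon I)$ relative to $N(0,I)$. Iterating (5) in the variable $\sqrt{1-\varepsilon}\,x$ gives, for every step path,
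$$V_{W_\varepsilon}(q)=-S((1-\varepsilon)q).\tag{6}$$
In particular $S\ge0$, by Jensen's inequality. By (3) and (4), $V_{W_\varepsilon}$ also extends continuously to all paths.

If (2) holds and $\rho$ is the limiting path, then along the corresponding subsequence
$$\mathcal A_N(U)\to V_U(\rho),\qquad \mathcal A_N(W_\varepsilon)\to V_{W_\varepsilon}(\rho).\tag{7}$$
To see this, approximate the logarithm uniformly by polynomials on the range of $e^U$. Each moment $E\langle e^U\rangle^\ell$ is the expectation of a fixed continuous function of the overlaps of $\ell$ samples. The same function, evaluated on $(q(\tau_{ii'}))$, gives the moments in the cascade representation of $V_U(q)$. Letting step paths $q$ tend to $\rho$ proves the first limit. The second follows by (3) and (4).

### 3.3 An enriched model

Fix $q\in\mathcal Q$. Let $p$ be a step function on the same partition, with values $0\preceq p_0\preceq\dots\preceq p_K$, and put $p_{-1}=0$. Let $Y(\alpha)\in\mathbb R^{N\times k}$ have independent rows, each a cascade field with covariance $p_{\alpha\wedge\alpha'}$. With $c_N=N^{2/5}$ and $\Pi\sim\text{Poisson}(tN)$, set
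$$\mathcal H(\sigma,\alpha)=\sum_{i\le\Pi}U(\xi_i,\sigma^\top g_i)+c_N\sum_{j\le N}2^{-j}u_jH_j(\sigma)+\sqrt N\operatorname{tr}(Y(\alpha)^\top\sigma)-\frac N2\operatorname{tr}p_K,$$
$$F_N(t,p,u)=E\log\sum_\alpha\nu_\alpha\int e^{\mathcal H(\sigma,\alpha)}d\sigma,\qquad u\in[0,3]^N .$$
Let $\langle\cdot\rangle$ be the Gibbs measure. Poisson differentiation and Gaussian integration by parts give
$$\partial_tF_N=N\mathcal A_N(U),\qquad 0\le\partial_{u_j}F_N\le2c_N^24^{-j}u_j.\tag{8}$$
Since $U$ is bounded and $c_N^2=o(N)$, we have $F_N(1/r,0,u)=E\log\int e^{\mathcal H_U}d\sigma+o(N)$, uniformly in $u$.

**Lemma 4.** For large $N$ and all $p$,
$$\frac1NF_N(0,p,0)+\frac12\int_0^1\operatorname{tr}(pq)\le S(q)+C_qN^{-1/2}(1+\operatorname{tr}p_K).$$

*Proof.* A standard Gaussian $N\times k$ matrix factors as $\sigma\Sigma^{1/2}$, with $\sigma$ uniform on $\mathbb V_N$ and independent of the Wishart matrix $\Sigma$. For $\Lambda\succ0$,
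$$E\exp\Big(\operatorname{tr}(Y^\top\sigma\Sigma^{1/2})-\tfrac12\operatorname{tr}((\Lambda-I)\Sigma)\Big)=(\det\Lambda)^{-N/2}e^{\frac12\operatorname{tr}(Y\Lambda^{-1}Y^\top)}.$$
Restrict the expectation to $NI\preceq\Sigma\preceq(N+\sqrt N)I$. This event has probability bounded below, by the central limit theorem.

The function $Y\mapsto\int e^{\operatorname{tr}(Y^\top\sigma)}d\sigma$ is convex and invariant under right multiplication by $O(k)$. Every contraction is a convex combination of orthogonal matrices. So on this event, its value at $Y\Sigma^{1/2}$ is at least its value at $\sqrt NY$. Hence
$$\log\int e^{\sqrt N\operatorname{tr}(Y^\top\sigma)}d\sigma\le\tfrac12\operatorname{tr}(Y\Lambda^{-1}Y^\top)+\tfrac N2(\operatorname{tr}\Lambda-k-\log\det\Lambda)+\tfrac{\sqrt N}2\operatorname{tr}\Lambda+C.$$

Put $\Lambda_0=D_0^{-1}$ and $\Lambda_l=\Lambda_{l-1}+\zeta_l(p_l-p_{l-1})$. Take $\Lambda=\Lambda_K$ and run the cascade recursion using (5). Up to the stated error, $\frac2NF_N(0,p,0)-2S(q)$ is at most
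$$\operatorname{tr}(\Lambda_K-I+p_0D_0-p_K-q_0\Lambda_0)+\sum_{l=1}^K\Big(\frac1{\zeta_l}-\frac1{\zeta_{l+1}}\Big)\log\det(\Lambda_lD_l).$$
Now $\log\det(\Lambda_lD_l)\le t_l:=\operatorname{tr}(\Lambda_lD_l)-k$. Here $t_0=0$ and
$$(t_l-t_{l-1})/\zeta_l=\operatorname{tr}[(p_l-p_{l-1})D_l-\Lambda_{l-1}\Delta_l].$$
After this substitution, summation by parts turns the bound into
$$\sum_{l=0}^K\operatorname{tr}[(p_l-p_{l-1})(\zeta_lq_l+D_l-I)].$$
This equals $-\int\operatorname{tr}(pq)$, because $\zeta_lq_l+D_l=I-\int_{\zeta_l}^1q$. ∎

Let $\delta=N^{-1/10}$, and define the second differences
$$\mathcal D_j=F_N(t,p,u+\delta e_j)+F_N(t,p,u-\delta e_j)-2F_N(t,p,u).$$
They are nonnegative by convexity.

**Lemma 5.** Let $t,p$ be bounded sequences and let $u\in[1,2]^N$ depend on $N$. If $\mathcal D_j=o(\delta c_N^2)$ for each fixed $j$, then (2) holds.

*Proof.* The log partition function has mean absolute deviation $O(\sqrt N)$. Indeed, the cascade weights and non-root fields contribute $O(1)$, by §3.1. Its conditional mean given the other variables changes by at most $2\|U\|_\infty$ when an observation is changed or added. This conditional mean is also $O(\sqrt N)$-Lipschitz in the Gaussian variables defining the root field and the $H_j$.

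Put $a=\delta c_N2^{-j}$. The variables $\log\langle e^{\pm aH_j}\rangle$ are increments of the log partition function. So there is a constant $\mu$ for which both variables $\log\langle e^{\pm a(H_j-\mu)}\rangle$ have mean $\mathcal D_j/2$. By Jensen's inequality,
$$aE\langle|H_j-\mu|\rangle\le\log2+\mathcal D_j/2+O(\sqrt N)=o(\delta c_N^2).$$
Thus $E\langle fH_j(\sigma^1)\rangle-E\langle f\rangle E\langle H_j\rangle=o(c_N)$. By Gaussian integration by parts, this difference is $-c_N2^{-j}u_j$ times the left side of (2). ∎

### 3.4 Upper bound

Fix $\eta>0$. Over $t\in[0,1/r]$, all $p$, and $u\in[0,3]^N$, maximize
$$\Gamma(t,p,u)=\frac{F_N(t,p,u)}N+\frac12\int\operatorname{tr}(pq)-t(V_U(q)+\eta)-\frac{2c_N^2}N\sum_{j\le N}4^{-j}(u_j-1)^2 .$$
Lemma 4 applied to $q+\eta'I$, with $\eta'>0$ small, gives $\Gamma\le C-c\operatorname{tr}p_K$ for large $N$. Also $\Gamma(0,0,\mathbf 1)\ge0$. So a maximizer exists, and its $p$ is bounded in $N$.

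By (8), $\partial_{u_j}\Gamma$ is positive for $u_j<1$ and negative for $u_j>2$. The maximizer therefore has $u\in[1,2]^N$. Maximality gives $\mathcal D_j\le4\delta^2c_N^2$, so (2) holds there.

Suppose the maximizer has $t>0$ along a subsequence, and let $\rho$ be a limiting path. Since $\partial_t\Gamma\ge0$, (7) and (8) give
$$V_U(\rho)\ge V_U(q)+\eta.\tag{9}$$
Adding a positive multiple of $B\succeq0$ to $p_l,\dots,p_K$ cannot increase $\Gamma$. By Gaussian integration by parts, this gives
$$\int_{\zeta_l}^1\operatorname{tr}(Bq)\le E\big\langle\operatorname{tr}(BR^{12})\mathbf 1\{\alpha^1\wedge\alpha^2\ge l\}\big\rangle\le s(1-\zeta_l)+E\langle(\operatorname{tr}(BR^{12})-s)_+\rangle$$
for every real $s$. For $s=\operatorname{tr}(B\rho(\zeta_l))$, the right side tends to $\int_{\zeta_l}^1\operatorname{tr}(B\rho)$.

The function $x\mapsto\int_x^1\operatorname{tr}(B(\rho-q))$ is thus nonnegative at all partition points. It is concave between them, so it is nonnegative everywhere. Lemma 3 gives $V_U(\rho)\le V_U(q)$, contradicting (9).

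Hence the maximizer has $t=0$ for large $N$. By Lemma 4 and (8), $\Gamma(1/r,0,\mathbf 1)\le S(q)+o(1)$. Since $\eta$ and $q$ are arbitrary, the upper bound follows.

### 3.5 Lower bound

Take $p=0$, $t=1/r$ and $t_N=t(N-1)/N$. Let $\mathcal A_N$ refer to the Gibbs measure in dimension $N$ at $(t_N,0,u)$. Poisson laws with means in $[t(N-1),tN]$ are within $o(1)$ in total variation. So (8) gives
$$F_N(t,0,u)-F_N(t_N,0,u)=t\mathcal A_N(U)+o(1).\tag{10}$$
We claim that, also uniformly in $u$,
$$F_{N-1}(t,0,u)-F_N(t_N,0,u)\le\mathcal A_N(W_\varepsilon)+o(1).\tag{11}$$

Let $f(\sigma)$ be the Gibbs density. Independently of it, draw $\sigma$ uniformly, and then a standard Gaussian vector $g'$ in the orthogonal complement of its columns. Put $g=\sqrt{1-\varepsilon}\,g'+\sqrt\varepsilon\,g''$, with $g''\sim N(0,I_N)$ independent.

Given $g'$, the frame $\sigma$ is uniform in the hyperplane $g'^\perp$. Restricted to that hyperplane, the Hamiltonian has the law of the $(N-1)$-dimensional one, with a stronger perturbation. By (8), a stronger perturbation only increases the free energy. So the left side of (11) is at most
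$$E\log E[f(\sigma)\mid f,g']\le E\log E[f(\sigma)\mid f,g],$$
where we used Jensen's inequality and the Markov chain $\sigma\to g'\to g$.

Given $\sigma$, the vector $g$ has density $e^{W_\varepsilon(\sigma^\top g)}$ relative to $N(0,I_N)$. Its marginal density is $\pi_N(g)=\int e^{W_\varepsilon(\sigma^\top g)}d\sigma$. By Bayes' rule, with $g$ now standard Gaussian, the last expectation equals
$$E\big[\pi_N\log\langle e^{W_\varepsilon(\sigma^\top g)}\rangle\big]-E[\pi_N\log\pi_N].$$
The subtracted relative entropy is nonnegative. The function $\pi_N$ is bounded and tends to $1$ in probability, because given $g$ the vector $\sigma^\top g$ is asymptotically standard Gaussian. Finally, $\log\langle e^{W_\varepsilon}\rangle$ lies between $\langle W_\varepsilon\rangle$ and $\sup W_\varepsilon$, so it is bounded in $L^2$. Cauchy–Schwarz now proves (11).

Let the $u_j$ be independent and uniform on $[1,2]$. Integrating the second differences and using (8) gives $E_u\sum_j\mathcal D_j\le2\delta^2c_N^2$. The quantity $a_N(u)=t\mathcal A_N(U)-\mathcal A_N(W_\varepsilon)$ is uniformly bounded. By Markov's inequality we can therefore choose $u^N$ with
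$$\sum_j\mathcal D_j\le\delta^{3/2}c_N^2,\qquad a_N(u^N)\le E_ua_N+o(1).$$
Lemma 5 and (7), followed by (6) and Lemma 3, yield
$$\liminf E_ua_N\ge\inf_\rho\{tV_U(\rho)-V_{W_\varepsilon}(\rho)\}\ge\inf_{q\in\mathcal Q}\{tV_U(q)+S(q)\}-C\varepsilon.$$
By (10) and (11), the increments of $E_uF_N(t,0,u)$ in $N$ are at least $E_ua_N-o(1)$. Sum over $N$ and let $\varepsilon\to0$. This proves part 1.

### 3.6 The maximum

Let $U$ be bounded and continuous, and put $w_i(\sigma)=(\xi_i,\sigma^\top g_i)$. By the standard bound on the norm of a Gaussian matrix, w.h.p. all $\sigma,\sigma'$ satisfy
$$\sum_i|w_i(\sigma)|^2\le Cn,\qquad\sum_i|w_i(\sigma)-w_i(\sigma')|^2\le Cn|\sigma-\sigma'|^2.$$
By Markov's inequality and uniform continuity on compact sets, $\mathcal H_U/n$ then has a modulus of continuity independent of $n$. We refer to this argument as *equicontinuity*. It also applies jointly in $\sigma$ and a compact parameter on which $U$ depends continuously.

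Balls of radius $\eta$ in $\mathbb V_N$ have measure at least $e^{-C_\eta N}$. So $(bn)^{-1}\log\int e^{b\mathcal H_U}d\sigma$, which increases with $b$, approaches $\max\mathcal H_U/n$ as $b\to\infty$, uniformly in $n$ on this event. Part 1 and the bounded differences inequality give part 2 for $r>0$.

For $r=0$, equicontinuity, a net of size $e^{o(n)}$ and Hoeffding's inequality give the limit $EU(\xi,X)$. Also $\inf_qV_{bU}(q)=bEU(\xi,X)$: use Jensen's inequality for one bound, and constant paths tending to $I$ for the other. ∎

## 4. Proof of Theorem 1(a)

Let $Z$ and $G$ have rows $z_i$ and $g_i$. A subscript $I\subset[n]$ selects rows. We have $\|Z\|\le4\sqrt n$ with probability at least $1-e^{-cn}$. The pathwise estimates below are made on this event.

### 4.1 Reduction to bounded $\theta$

For purely Gaussian matrices, the next lemma is essentially Wang's erasure robustness theorem [14].

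**Lemma 6.** Let $\varepsilon\in(0,1)$ and $\tau=e^{-C/\varepsilon}$, with $C$ a large absolute constant. With probability at least $1-e^{-cn}$:

1. $|Z_Iv|\ge\tau\sqrt n\,|v|$ for all $v$ and all $|I|\ge d+1+\varepsilon n$;
2. $|G_I^\top y|\ge\tau\sqrt n\,|y|$ for all $y\in\mathbb R^I$ and all $|I|\le N-\varepsilon n$.

*Proof.* For a unit vector $v$ with intercept coordinate $v_0$, the variable $|z_i\cdot v|$ has the law of $|N(v_0,1-v_0^2)|$. So $P(|z_i\cdot v|\le t)\le C_0t$ for all $t>0$, with $C_0$ absolute. Hence
$$P(|Z_Iv|\le t\sqrt n)\le e^nEe^{-|Z_Iv|^2/t^2}\le e^n(C_0t)^{|I|}.$$
Take $t=5\tau$ and a union bound over $I$ and over a $\tau$-net of size $(3/\tau)^{d+1}$. The total is at most $C_1^n\tau^{\varepsilon n}\le e^{-n}$. The bound on $\|Z\|$ then gives statement 1.

Statement 2 is proved in the same way, using a net in $\mathbb R^I$ and the $N$ independent Gaussian coordinates of $G_I^\top y$. ∎

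Write $[t]_B$ for $t$ clipped to $[-B,B]$.

**Lemma 7.** For $B>0$ and $\varepsilon\in(0,1)$ there is $A$ such that w.h.p. the following holds. For every $\theta$ there is $\theta'$ with $|\theta'|\le A$ and $[z_i\cdot\theta']_B=[z_i\cdot\theta]_B$ for all but $4\varepsilon n$ indices.

*Proof.* Let $A_0$ be large. We may assume $|\theta|>A_0$. Put $\theta_0=A_0\theta/|\theta|$ and $J=\{i:|z_i\cdot\theta_0|<\tau A_0\}$. Lemma 6(1) gives $|J|<d+1+\varepsilon n$.

Delete at most $2\varepsilon n+3$ elements of $J$ to obtain a set $I$ that is empty or has size at most $N-\varepsilon n$. By Lemma 6(2), there is $\omega$ with $|\omega|\le2B/\tau$ and
$$z_i\cdot\omega=[z_i\cdot\theta]_B-[z_i\cdot\theta_0]_B\qquad(i\in I).$$
Take $\theta'=\theta_0+\omega$.

For $i\in I$ there are two cases. If $|z_i\cdot\theta_0|\le B$, then $z_i\cdot\theta'=[z_i\cdot\theta]_B$. Otherwise the two clipped values in the display coincide, and $z_i\cdot\omega=0$. In both cases the required equality holds.

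For $i\notin J$, it holds unless $|z_i\cdot\omega|>\tau A_0-B$. There are at most $16n|\omega|^2/(\tau A_0-B)^2$ such indices, which is at most $\varepsilon n$ for large $A_0$. ∎

Since $\psi$ has limits at $\pm\infty$, Lemma 7 has the following consequence. For every $M$ and $\varepsilon$ there is $A$ such that, w.h.p., every $\theta$ admits $|\theta'|\le A$ with
$$\sum_i|U^M_{\theta,v}(z_i)-U^M_{\theta',v}(z_i)|\le\varepsilon n\quad\text{for all unit }v.\tag{12}$$

Let $L^M$ and $m^M$ be the supremum and infimum of $\sum_iU^M_{\theta,v}(z_i)$ over $\theta$ and unit $v$. Every pair $(\theta,v)$ is the image of a pair in $\mathbb R^4$ under an isometry $I_2\oplus\sigma$, with $\sigma\in\mathbb V_N$ and $k=2$. By equicontinuity, Theorem 2(2) holds uniformly over such pairs with $|\theta|\le A$. Using (12), we obtain, in probability and in mean,
$$\frac{L^M}n\to\sup_{\theta,v}\mathcal P_r(U^M_{\theta,v}),\qquad\frac{m^M}n\to\inf_{\theta,v}\big[-\mathcal P_r(-U^M_{\theta,v})\big].\tag{13}$$
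Both limits lie in $[0,16]$.

### 4.2 Removing the truncation for $m$

For nonnegative functions $F,U$ of $(\theta,v)$,
$$\inf(F+U\wedge M)=\min\{\inf(F+U),\ \inf F+M\}.$$
So if $(\theta_0,v_0)$ minimizes $F$ up to $\eta$, then
$$\inf(F+U)-\inf(F+U\wedge M)\le(U(\theta_0,v_0)-M)_++\eta.$$
Apply this with $U$ the $i$th term and $F$ the sum of the other terms. Then $(\theta_0,v_0)$ can be chosen independent of $z_i$. Since $E(z_i\cdot v_0)^4\le3$, the positive part has mean at most $3/M$.

Removing the truncation one term at a time gives $0\le E(m-m^M)\le3n/M$. Together with (13) and $m\ge m^M$, this proves $m/n\to m_*(r)$.

### 4.3 Removing the truncation for $L$

Since $L\ge L^M$, only an upper bound is needed. We show that any gain from a few very large terms can also be obtained from bounded terms.

For $J\subset[n]$ and a unit vector $\omega\in\{0\}^2\times\mathbb R^N$, define
$$T_{M,A}(J,\omega)=\max\Big\{\sum_{i\notin J}U^M_{\theta,v}(z_i)+rn(\omega\cdot v)^2:\ |v|=1,\ |\theta|\le A,\ \theta\cdot\omega\le0\Big\}.$$
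For deterministic $\omega$, the mean $\bar T=ET_{M,A}(\emptyset,\omega)$ does not depend on $\omega$. If $\omega$ depends only on the rows in $J$, then independence and bounded differences give
$$\bar T-M|J|\le ET_{M,A}(J,\omega)\le\bar T,\qquad P(T_{M,A}(J,\omega)>\bar T+\varepsilon n)\le e^{-2\varepsilon^2n/M^2}.\tag{14}$$

**Step 1: $\limsup\bar T/n\le L_*(r)$.** In this step, limits are taken as $n\to\infty$ and then $\delta\to0$.

Let $J=\{1,\dots,\lceil\delta n\rceil\}$, let $\bar g$ be the average of $(g_i)_{i\in J}$, and put $\omega=(0,0,\bar g)/|\bar g|$. Then $\delta|\bar g|^2\to r$. Choose a maximizer $(\theta,v)$ of $T_{M,A}(J,\omega)$ measurably in $\bar g$ and the rows outside $J$. Set $\theta'=\theta-\delta^{1/4}\omega$.

For $i\in J$, write $z_i=|\bar g|\omega+(\xi_i,g_i-\bar g)$. The second summand is independent of $(\bar g,\theta,v)$ and has second moment matrix at most $I$. Hence
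$$\sqrt\delta\,z_i\cdot v=\sqrt r\,\omega\cdot v+o_P(1),\qquad z_i\cdot\theta'\le-\delta^{1/4}|\bar g|+O_P(1).$$
If $r>0$, the last bound tends to $-\infty$, so $\psi(z_i\cdot\theta')\to1$. Whether or not $r>0$, it follows that
$$\delta\,U^{1/\delta}_{\theta',v}(z_i)-r(\omega\cdot v)^2\to0$$
in probability. It also converges in mean, since both terms lie in $[0,1]$.

Outside $J$, replacing $\theta$ by $\theta'$ changes the sum of the $U^M$ terms by $o(n)$ in mean, by equicontinuity. Summing over all rows and using (14) gives $EL^{1/\delta}\ge\bar T-o(n)$. Step 1 now follows from (13).

**Step 2: separation of scales.** Fix $\varepsilon\in(0,1)$. For each nonempty $J$, fix an $\varepsilon$-net $\mathcal N_J$ of the unit sphere of $\mathbb R^J$, of size at most $(3/\varepsilon)^{|J|}$. The number of pairs $(J,y)$ with $|J|\le16n/M'$ and $y\in\mathcal N_J$ is at most $e^{\eta n}$, where $\eta\to0$ as $M'\to\infty$.

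Start with $M_1=1$. Given $M_j$, choose $A_j$ by (12). Then choose $M_{j+1}>M_j$ so large that the following holds w.h.p. For all $1\le|J|\le16n/M_{j+1}$, all $y\in\mathcal N_J$, and both vectors $\omega=\pm(0,0,G_J^\top y)/|G_J^\top y|$,
$$T_{M_j,A_j}(J,\omega)\le(L_*+2\varepsilon)n,\qquad|G_J^\top y|\le(\sqrt r+\varepsilon)\sqrt n,\qquad\sum_{i\in J}|\xi_i|^2\le\varepsilon^2n.$$
The first two properties follow from Step 1, (14), Gaussian concentration and a union bound. The third follows from Cauchy–Schwarz and the law of large numbers for $|\xi_i|^4$.

Now take any $\theta$ and any unit $v$. Since $|Zv|^2\le16n$, there is $j\le\lceil16/\varepsilon\rceil$ for which the rows with $M_j<(z_i\cdot v)^2\le M_{j+1}$ contribute at most $\varepsilon n$ to $|Zv|^2$. Put $J=\{i:(z_i\cdot v)^2>M_{j+1}\}$, so that $|J|\le16n/M_{j+1}$. By (12), for some $|\theta'|\le A_j$,
$$v^\top H(\theta)v\le\sum_{i\notin J}U^{M_j}_{\theta',v}(z_i)+|Z_Jv|^2+2\varepsilon n.$$
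If $J$ is empty, this is at most $L^{M_j}+2\varepsilon n$. Otherwise choose $y\in\mathcal N_J$ within $\varepsilon$ of $Z_Jv/|Z_Jv|$, and choose the sign of $\omega$ so that $\theta'\cdot\omega\le0$. Then
$$|Z_Jv|\le y^\top Z_Jv+4\varepsilon\sqrt n\le(\sqrt r\,|\omega\cdot v|+6\varepsilon)\sqrt n.$$
Therefore $v^\top H(\theta)v\le T_{M_j,A_j}(J,\omega)+50\varepsilon n$. We conclude that $L\le(L_*+52\varepsilon)n$ w.h.p., which completes the proof of (a). ∎

## 5. Proof of Theorem 1(b)–(d)

### 5.1 The minimum number of classification errors

Let $s^*=\min_{\theta\ne0}\#\{i:z_i\cdot\theta\le0\}$, and let $I^*$ be a minimizing set of indices. As observed in [1],
$$\frac2\pi\min_{|I|\ge s^*}\lambda_{\min}(Z_I^\top Z_I)\le m\le\lambda_{\min}(Z_{I^*}^\top Z_{I^*}).\tag{15}$$
The first inequality uses $\psi\ge2/\pi$ on $(-\infty,0]$. The second follows by sending $\theta$ to infinity along a minimizing direction.

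By scaling, $s^*=\inf_\theta\sum_i\ell(z_i\cdot\theta)$ for the ramp $\ell(t)=\min\{1,(1-t)_+\}$. Write $\ell_\theta(w)=\ell(\theta\cdot w)$ and
$$\mathcal E_b(U)=\sup_{q\in\mathcal Q}b^{-1}\{-V_{-bU}(q)-rS(q)\}.$$
Apply Lemma 7 with $B=1$ and Theorem 2 with $k=1$, as in the proof of (13). This shows that $s^*/n\to\inf_{b>0,\,\theta\in\mathbb R^3}\mathcal E_b(\ell_\theta)$.

The functional $\mathcal E_b$ is monotone, and by (3) it is $L^1$-continuous on $[0,1]$-valued functions. Also $\ell_\theta\ge\mathbf 1\{\theta\cdot w\le0\}=\lim_{t\to\infty}\ell_{t\theta}$. So the ramps may be replaced by these indicators, with $\theta\neq0$.

The indicators are $L^1$-continuous in $\theta\ne0$. By density, scaling and the symmetry $x\mapsto-x$, we may take $\theta=(a,1)$. Thus
$$s^*/n\to e_*(r):=\inf_{a,b}\mathcal E_b(\chi_a).\tag{16}$$
Changing one row changes $s^*$ by at most one, so fixed deviations in (16) have exponentially small probability.

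Abbreviate $V=V_{-b\chi_a}$, and recall that $0\le-V\le b$ and $S\ge0$. If $r<r'<r_c$, every $(a,b)$ admits $q$ with $-V>r'(b+S)$. Then $e_*(r)\ge r'$.

If $r'>r_c$, some $(a,b)$ satisfies $-V\le r'(b+S)$ for all $q$. For $r\ge r'$ this gives $e_*(r)\le r'$. For $r<r'$, average this inequality with $-V\le b$, using weights $r/r'$ and $1-r/r'$. This gives $e_*(r)\le r+1-r/r'$.

Letting $r'\to r_c$, we get
$$e_*(r)\ge r_c\ \ (r<r_c),\qquad e_*(r)\le r_c\ \ (r>r_c),\tag{17}$$
and, once $r_c>0$ is known,
$$e_*(r)-r\le(r_c-r)/r_c\qquad(r\le r_c).\tag{18}$$

### 5.2 Proof of (c)

The Bayes risk is attained by a linear classifier, so $e_*(r)\le h$. By (17), $r_c\le h$.

Let $0<r<r_{\rm RS}$. By Theorem 2(1), $\mathcal E_b(\chi_a)$ is nonincreasing in $b$. Its infimum is therefore its limit as $b\to\infty$. Test it with the constant path $q=1-t/(2b)$. Then $S(q)/b\to1/t$. With $\Theta=(a\cdot\xi+\sqrt qX)\sqrt{2b/t}$, the Gaussian tail estimate and bounded convergence give
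$$-\frac{V(q)}b=-\frac1bE\log[\Phi(\Theta)+e^{-b}\Phi(-\Theta)]\to\frac1tE[t\wedge(a\cdot\xi+X)_-^2].$$
Consequently
$$e_*(r)\ge\inf_a\sup_{t>0}\frac{E[t\wedge(a\cdot\xi+X)_-^2]-r}t\ge r.$$
By (17), this forces $r\le r_c$. Hence $r_{\rm RS}\le r_c$.

Given that the signal covariate equals $x$, each label has probability at least $\Phi(-|\beta_0+\gamma_0x|)$. For every real $s$, symmetry and unimodality of the Gaussian law give
$$E[t\wedge(s+X)_-^2]+E[t\wedge(-s+X)_-^2]=E[t\wedge(s+X)^2]\ge E[t\wedge X^2].$$
Thus $E[t\wedge(a\cdot\xi+X)_-^2]\ge hE[t\wedge X^2]$ for every $a$. Taking $t=1$ gives $r_{\rm RS}\ge(\frac12-(2\pi e)^{-1/2})h>h/4$. ∎

### 5.3 Proof of (b)

If $r>r_c$, then (16) and (17) give $s^*\le d$ with probability at least $1-e^{-cn}$. On that event, $m=0$ by (15).

If $r<r_c$, put $\varepsilon=(r_c-r)/2$. With probability at least $1-e^{-cn}$ we have $s^*\ge d+1+\varepsilon n$. Lemma 6 and (15) then give $m\ge\frac2\pi e^{-2C/\varepsilon}n$, while $L\le16n$. This proves the upper bound on $L/m$. It also shows $m_*(r)>0$, so (a) gives $L/m\to\kappa(r)$.

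Now let $0<r\le r_c$. Choose $s\in(\max\{e_*(r),r\},1)$ and $t>\sqrt s-\sqrt r$. For $|I|=\lceil sn\rceil$, consider
$$\sum_{j\le N}\big(t-s_j(G_I)/\sqrt n\big)_+,$$
where $s_j$ are the singular values. This is a $1$-Lipschitz function of $G_I$ in the Frobenius norm. By the Marchenko–Pastur law, its mean is at least $cn$. Gaussian concentration shows that it vanishes with probability at most $e^{-c^2n^2/2}$.

A union bound over $I$ now gives, w.h.p., $\lambda_{\min}(Z_I^\top Z_I)\le\lambda_{\min}(G_I^\top G_I)\le t^2n$ for all such $I$. W.h.p. one of these sets contains $I^*$, so $m_*(r)\le t^2$ by (15). Let $t$ and $s$ decrease to their lower limits and use (18):
$$m_*(r)\le\frac{(e_*(r)-r)_+^2}{4r}\le\frac{(r_c-r)^2}{4r\,r_c^2}.$$
Taking $\theta=0$ and $v$ along the intercept gives $L\ge2n/\pi$. This proves the lower bound on $\kappa(r)$, and also the divergence at $r=r_c$. ∎

### 5.4 Proof of (d)

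By Theorem 2, $\mathcal P_0(\pm U^M_{\theta,v})=\pm EU^M_{\theta,v}(w)$. Also $0\le E(U_{\theta,v}-U^M_{\theta,v})(w)\le3/M$, uniformly in $\theta$ and $v$. This gives the formula for $\kappa(0)$.

In the null case, $w$ is symmetric with second moment matrix $I$. With $\bar\psi(t)=(\psi(t)+\psi(-t))/2$, we therefore have
$$E[\psi(\theta\cdot w)ww^\top]=E[\bar\psi(\theta\cdot w)ww^\top].$$
The eigenvalues of this matrix lie between $\inf\bar\psi$ and $\sup\bar\psi$. For $\theta=(t,0,0,0)$ we have $\theta\cdot w=\pm t$, and the matrix equals $\bar\psi(t)I$. So both bounds are sharp. ∎

## References

1. M. Chak, Z. F. Rico, G. Zanella. *Strong log-concavity in probit regression.* arXiv:2605.31218, 2026.
2. E. Candès, P. Sur. *The phase transition for the existence of the maximum likelihood estimate in high-dimensional logistic regression.* Ann. Statist. 48, 2020.
3. W. Tang, Y. Ye. *The existence of maximum likelihood estimate in high-dimensional binary response generalized linear models.* Electron. J. Stat. 14, 2020.
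4. E. Gardner, B. Derrida. *Optimal storage properties of neural network models.* J. Phys. A 21, 1988.
5. OpenAI. *The free energy of the spherical random perceptron.* Preprint, github.com/openai/math, September 2026.
6. P. M. Aronow, P. Lopatto. *The negative spherical perceptron: capacity, isostatic jamming, and full replica symmetry breaking.* Preprint, 2026. Cited as described in [8].
7. Fu and Sohn. Preprint on Ising and spherical perceptrons with random activation functions, 2026. Cited as described in [8].
8. H.-B. Chen, J.-C. Mourrat. *On Hamilton–Jacobi equations and perceptron models.* arXiv:2611.20870, 2026.
9. A. Montanari, K. Zhou. *Replica symmetry breaking and algorithmic thresholds in empirical risk minimization under multi-index model.* arXiv:2606.28573, 2026.
10. J.-C. Mourrat. *Nonconvex interactions in mean-field spin glass models.* Probab. Math. Phys. 2, 2021.
11. M. Aizenman, R. Sims, S. Starr. *Extended variational principle for the Sherrington–Kirkpatrick spin-glass model.* Phys. Rev. B 68, 2003.
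12. D. Panchenko. *The Sherrington–Kirkpatrick Model.* Springer, 2013.
13. D. Panchenko. *Free energy in the Potts spin glass* (§§5–6), and *Free energy in the mixed p-spin models with vector spins.* Both in Ann. Probab. 46, 2018.
14. Y. Wang. *Random matrices and erasure robust frames.* arXiv:1403.5969, 2014.
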